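# Estimating Approximate Incentive Compatibility at the Optimal Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

Many widely used auctions reward a bidder for misreporting, and a designer with samples of the bidders' types would like to know by how much. Balcan, Sandholm, and Vitercik showed that this quantity can be estimated by searching a grid, provided that the discontinuities of the sampled utility functions are dispersed. We give guarantees that need no dispersion and hold for every type distribution. We also determine the optimal error, up to constant factors, for all six auctions they study.

Our main result concerns the first-price combinatorial auction with $\ell$ items and $n\ge2$ bidders. To estimate a bidder's largest gain from misreporting within $\epsilon$,

$$\Theta\left(\frac{2^\ell}{\sqrt\ell}\cdot\frac{\log(2+\min\{\ell,1/\epsilon\})}{\epsilon^2}\right)$$

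samples are necessary and sufficient, and a uniform grid attains this bound. The earlier bounds were $\tilde O(\ell(n+1)^{4\ell}/\epsilon^2)$ for the grid, under a density assumption, and $\tilde O(\ell2^\ell\log n/\epsilon^2)$ for a greedy cover. The optimal rate is faster than uniform convergence allows. We reach it by charging the estimator's overfitting to the gain from a randomly perturbed bid.

## 1 Introduction

A mechanism is incentive compatible [Hur72] if no participant can profit from a false report. Much commerce runs on mechanisms that lack this property. Display advertising and procurement rely on first-price rules, sponsored search on the generalized second-price auction, and treasuries on discriminatory and uniform-price auctions. A designer choosing among these formats needs to know how large the profit from a false report can be.

Balcan, Sandholm, and Vitercik [BSV19] posed this as a statistical problem. The target is the *ex-interim* approximation factor $\gamma$, the most that any type of any agent can gain in expectation by misreporting. Their estimate $\hat\gamma$ is the largest average gain on $N$ samples, with true and reported types restricted to a grid of width $w$.

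Their main theorem assumes that the sampled utility functions are piecewise $L$-Lipschitz and $(w,k)$-*dispersed* [BDV18], meaning that each ball of radius $w$ meets the discontinuities of at most $k$ of them. It concludes that

$$\gamma\le\hat\gamma+4Lw+\frac{8k}{N}+\tilde O\left(\sqrt{d/N}\right),$$

where $d$ is the pseudo-dimension of the utility functions. They verify dispersion for distributions with bounded densities. They also give a greedy cover that avoids dispersion but may be hard to construct. To our knowledge, no lower bounds for this estimation problem have appeared.

### 1.1 Our contributions

We first replace dispersion and pseudo-dimension by two properties of the mechanism alone. The allocation rule must be monotone, and utility must be Lipschitz while the agent's outcome stays fixed. If an agent receives one of $m$ options or nothing, and the Lipschitz constant is bounded, we obtain error $O(\sqrt{m/N})$ for every distribution (Theorem 3.3). No estimator can do better on this class.

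We then prove a finer bound for the uniform grid in pay-as-bid mechanisms (Theorem 3.6) and apply it to the first-price combinatorial auction. Write

$$W=\binom{\ell}{\lfloor\ell/2\rfloor}=\Theta\left(2^\ell/\sqrt\ell\right),\qquad \mathcal E(\ell,N)=\min\left\{1,\sqrt{\frac{W\log(2+\min\{\ell,N/W\})}{N}}\right\}.$$

The grid estimate has error $O(\mathcal E(\ell,N))$ (Theorem 3.9), and every estimator has error $\Omega(\mathcal E(\ell,N))$ on some distribution (Theorem 3.10). The two bounds match for all $\ell$, $N$, and $n\ge2$, including the logarithm.

Finally, we show that the optimal error in the other five auctions of [BSV19] is $\Theta(1/\sqrt N)$. This part uses standard tools.

| Mechanism | Grid, bounded densities [BSV19] | Greedy cover [BSV19] | This paper |
|---|---|---|---|
| First-price combinatorial, $N\ge W$ | $\tilde O((n+1)^{2\ell}\sqrt\ell)$ | $\tilde O(\sqrt{\ell2^\ell\log n})$ | $\Theta(\sqrt{W\log(2+\min\{\ell,N/W\})})$ |
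| First-price single-item | $\tilde O(n)$ | $\tilde O(1)$ | $\Theta(1)$ |
| Generalized second-price | $\tilde O(n^{3/2})$ | $\tilde O(\sqrt{n\log n})$ | $\Theta(1)$ |
| Discriminatory and uniform-price, $m$ units | $\tilde O(nm^2)$ | $\tilde O(\sqrt{m\log(nm)})$ | $\Theta(1)$ |
| Second-price with spiteful bidders | $\tilde O(n)$ | $\tilde O(1)$ | $\Theta(1)$ |

*Table 1: Estimation error for one agent, multiplied by $\sqrt N$, at constant confidence and with utilities in $[-1,1]$. For the generalized second-price auction, our entry is for fixed weights and ordered click rates, whereas the earlier entries are uniform over a class of weights.*

**Key challenges.** In the combinatorial auction, the sampled utilities can be $\Omega(\sqrt{2^\ell/N})$ away from their expectations at some bid (Remark 3.12). No argument through uniform convergence can therefore give the optimal rate.

We use the fact that only nearly optimal bids matter. If a bid often comes close to producing a better outcome, then a small random change improves it, so it was not nearly optimal. Optimality thus supplies the stability that dispersion was meant to provide. We draw the random change from Poisson processes, one per scale. Its gain then equals the variance penalty in a chaining argument, and the two cancel.

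For the lower bound, we need instances whose optimal *value* is hard to estimate, which is more demanding than hiding the optimal bid. We plant a weak three-way correlation among bundles. A family of instances at geometrically decreasing scales, all tied to one common bundle, produces the logarithmic factor.

### 1.2 Additional related research

**Verifying equilibria from samples.** Pieroth and Sandholm [PS24] extend [BSV19] to strategic opponents and interdependent priors. Their bounds also rest on dispersion. Fu and Lin [FL20] learn the utilities of all monotone strategies in single-item first-price and all-pay auctions without density assumptions. Their lower bound concerns learning all of these utilities at once.

**Learning to bid.** Potfer and Perchet [PP25] use empirical marginal distributions to learn bids in discriminatory and uniform-price auctions. For a fixed valuation, their analysis gives the multi-unit rate in Table 1 up to logarithmic factors.

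**Sample complexity of pricing.** We reduce pay-as-bid mechanisms to pricing for a unit-demand buyer with correlated values. Generalization bounds for item prices appear in [BBHM08, BDHT07, HMRRV16, MR16]. Our Lemma 3.2 is close to the counts of demand patterns in that literature, particularly [BDHT07], and we do not claim its idea as new.

Discounting prices before rounding them, as in Lemma 3.4, is an idea attributed to Nisan [BBHM08, CHK07]. Discounts that increase with the price level appear in [DHN14, BPS26]. Chawla et al. [CRTT22] relate approximation ratios for item pricing to the width of a partial order on the items. These works do not determine the error of estimating the optimal value.

**Probabilistic and combinatorial tools.** Our chaining uses brackets [Oss87] and an offset term, in the spirit of [LRS15]. Lemma 3.8 uses the container method [Kle69, KW82, BTW16] and Lubell's random chain [Lub66]. The lower bound uses the second-moment method [IS03], as applied to spiked tensors in [MRZ15].

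## 2 Preliminaries and notation

There are $n$ agents with independent types, and agent $i$'s type space is $\Theta_i\subseteq[0,1]^m$. We observe a set $\mathcal S$ of $N$ independent type profiles.

Fix an agent $i$. We write $\theta$ for his type, $b$ for his report, and $\omega$ for the other agents' types, which they report truthfully. His utility is $u(\theta,b,\omega)\in[-1,1]$. The symbol $\mathbb E$ denotes expectation over $\omega$, the symbol $\hat{\mathbb E}$ denotes the average over the samples $\omega^{(1)},\dots,\omega^{(N)}$, and $\mathbb E_{\mathcal S}$ denotes expectation over the samples. We take all functions and suprema to be measurable. In our results, asymptotic notation hides only absolute constants.

**Definition 2.1.** Agent $i$'s *ex-interim approximation factor* and its estimate over a set $\mathcal G\subseteq\Theta_i$ are

$$\gamma_i=\sup_{\theta,b\in\Theta_i}\mathbb E[u(\theta,b,\omega)-u(\theta,\theta,\omega)],\qquad \hat\gamma_i(\mathcal G)=\sup_{\theta,b\in\mathcal G}\hat{\mathbb E}[u(\theta,b,\omega)-u(\theta,\theta,\omega)].$$

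We write $\hat\gamma_i=\hat\gamma_i(\Theta_i)$ and $\gamma=\max_i\gamma_i$.

We state upper bounds for one agent and one mechanism, with failure probability $\delta$. Replacing $\delta$ by $\delta/(n|\mathcal M|)$ makes them hold for all agents and all mechanisms in a finite class $\mathcal M$.

Let $x(b,\omega)$ be the agent's *outcome*, such as his bundle, slot, or number of units. It ranges over a finite set.

**Definition 2.2.** A mechanism is *$L$-Lipschitz given the outcome* if $x(b,\omega)=x(b',\omega)$ implies

$$|u(\theta,b,\omega)-u(\theta',b',\omega)|\le L\max\{\|\theta-\theta'\|_\infty,\|b-b'\|_\infty\}.$$

For an integer $s\ge1$, it is *$s$-monotone* if $x(b,\omega)\in\{0,1\}^m$ has at most $s$ ones and

$$\langle x(b,\omega)-x(b',\omega),\,b-b'\rangle>0\quad\text{whenever }x(b,\omega)\ne x(b',\omega).$$

The last condition holds for any rule that maximizes $\langle b,x\rangle$ plus a term independent of $b$ and breaks ties by a fixed order. Adding the optimality inequalities at $b$ and $b'$ shows that the inner product is nonnegative. If it is zero, both allocations are optimal at both reports, so the fixed order selects the same one. In particular, welfare-maximizing combinatorial auctions with such tie-breaking are $1$-monotone, with one coordinate per nonempty bundle.

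## 3 Estimating approximate ex-interim incentive compatibility

We first prove general guarantees for two finite covers and then apply them to specific auctions. Throughout, let

$$\Delta_i=\sup_{\theta,b}\left|\hat{\mathbb E}u(\theta,b,\omega)-\mathbb Eu(\theta,b,\omega)\right|,\qquad\text{so that}\qquad|\hat\gamma_i-\gamma_i|\le2\Delta_i.$$

### 3.1 Incentive compatibility guarantees via finite covers

#### 3.1.1 Covering via the sampled outcomes

Partition $[0,1]^m$ into $\lceil1/w\rceil^m$ cubes of side at most $w$. Call two reports equivalent if they lie in the same cube and give the same outcome on every sample. Let $\mathcal C_w\subseteq\Theta_i$ contain one report from each class.

**Lemma 3.1.** *If the mechanism is $L$-Lipschitz given the outcome, then $\hat\gamma_i-2Lw\le\hat\gamma_i(\mathcal C_w)\le\hat\gamma_i$.*

*Proof.* Replace $\theta$ and $b$ by their representatives. On each sample, both $u(\theta,b,\omega)$ and $u(\theta,\theta,\omega)$ change by at most $Lw$. ∎

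Monotonicity limits the number of classes, however many opponents there are.

**Lemma 3.2.** *In an $s$-monotone mechanism, for any $\omega_1,\dots,\omega_r$, the tuple $(x(b,\omega_j))_{j\le r}$ takes at most $\binom{rs+m}{m}$ values as $b$ varies.*

*Proof.* Suppose $\sum_jx(b,\omega_j)=\sum_jx(b',\omega_j)$. Then the nonnegative terms $\langle x(b,\omega_j)-x(b',\omega_j),b-b'\rangle$ sum to zero, so the two tuples agree. The tuple is therefore determined by its sum, which is a vector of $m$ nonnegative integers adding to at most $rs$. ∎

**Theorem 3.3.** *Suppose the mechanism is $s$-monotone and $L$-Lipschitz given the outcome. For every type distribution, with probability at least $1-\delta$,*

$$|\hat\gamma_i(\mathcal C_w)-\gamma_i|\le2Lw+O\left(\sqrt{\frac{m\log(1+s+L)+\log(2/\delta)}{N}}\right).$$

*Moreover, $|\mathcal C_w|\le\binom{Ns+m}{m}\lceil1/w\rceil^m$.*

*Proof sketch.* We apply Lemma 3.2 to a random subsample and obtain covering numbers that do not depend on $N$. Dudley's inequality then bounds $\Delta_i$. The full proof is in Appendix B. ∎

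Since the proof bounds $\Delta_i$ for an arbitrary distribution of $\omega$, it also applies when $\omega$ consists of bids made under arbitrary strategies. This covers the setting of [PS24] with independent priors.

#### 3.1.2 Covering via a uniform grid

A *pay-as-bid mechanism with $K$ options* offers the agent options $1,\dots,K$ and a null option $0$. Types and reports range over $[0,1]^K$, with $\theta_0=b_0=0$. The mechanism selects an option $j$ maximizing $b_j-c_j(\omega)$, where $c_0=0$, and charges $b_j$. Ties may be broken in any way.

Truthful reporting earns zero, and the type $(1,\dots,1)$ gains the most from every report. Put $p_j=1-b_j$ and $v_j=1-c_j(\omega)$ for $j\ge1$, and $p_0=v_0=0$. The mechanism then acts as a unit-demand buyer who maximizes $v_j-p_j$, and the agent's gain is the price this buyer pays.

Let $r(p,\omega)$ be that price, and let $r^+(p,\omega)$ be the highest price among the maximizing options. Then

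$$\gamma_i=\sup_{p\in[0,1]^K}\mathbb E\,r(p,\omega),\qquad\hat\gamma_i=\sup_{p\in[0,1]^K}\hat{\mathbb E}\,r(p,\omega).$$

For an integer $1/w$, let $\mathcal G_w=\{0,w,2w,\dots,1\}^K$.

**Lemma 3.4.** *For each $p$ there is $p'\in\mathcal G_w$ with $r(p',\omega)\ge r^+(p,\omega)-3\sqrt w$ for all $\omega$. Consequently, $\hat\gamma_i-3\sqrt w\le\hat\gamma_i(\mathcal G_w)\le\hat\gamma_i$, and $\gamma_i\ge\mathbb E\,r^+(p,\omega)$ for all $p$.*

*Proof.* Let $t=\sqrt w$, and round $(1-t)p$ down to the grid to get $p'$. Let $j$ be any maximizer at $p$, and let $j'$ be the choice at $p'$. Adding their optimality inequalities gives

$$tp_{j'}+w\ge p_{j'}-p'_{j'}\ge p_j-p'_j\ge tp_j.$$

Hence $p'_{j'}\ge p_{j'}-t-w\ge p_j-3\sqrt w$. The last claim follows by letting $w\to0$. ∎

It remains to control overfitting. For a box $Q=\prod_j[\underline p_j,\overline p_j]\subseteq[0,1]^K$, with $\underline p_0=\overline p_0=0$, define

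$$y_Q(\omega)=\max\left\{\overline p_j:\ v_j-\underline p_j\ge v_{j'}-\overline p_{j'}\text{ for all }j'\right\},$$

where $j$ and $j'$ range over $\{0,\dots,K\}$. The definition gives $r^+(p,\omega)\le y_Q(\omega)\le1$ for $p\in Q$, and $y_{Q'}\le y_Q$ for $Q'\subseteq Q$. For $\lambda>0$ and $D\ge0$, put

$$\phi_\lambda(D)=\int_0^D(1-e^{-\lambda z})\,dz=D-\frac{1-e^{-\lambda D}}{\lambda}.$$

The next lemma takes the place of dispersion. It holds for every distribution.

**Lemma 3.5.** *Let $Q_0\supseteq\dots\supseteq Q_T$ be boxes, where the sides of $Q_k$ have length at most $2^{-k}$. Write $y_k=y_{Q_k}$ and $y_{T+1}=0$. For all $\lambda_0,\dots,\lambda_T>0$,*

$$\sum_{k=0}^T\mathbb E\,\phi_{\lambda_k}(y_k-y_{k+1})\le\gamma_i+4\sum_{k=0}^T\lambda_k2^{-k}.$$

*Proof.* Fix $p\in Q_T$. Let $\Pi_0,\dots,\Pi_T$ be independent Poisson processes on $(0,1]$ with rates $\lambda_0,\dots,\lambda_T$. Define a random discount and the discounted prices by

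$$g(z)=3\sum_k2^{-k}\,|\Pi_k\cap(0,z]|,\qquad\tilde p_j=\max\{0,\,p_j-g(p_j)\}.$$

Fix $\omega$ and put $Y=r(\tilde p,\omega)+g(1)$. Fix $k$, write $\eta=2^{-k}$, and let $j$ attain the maximum defining $y_k$. Since $p\in Q_k$,

$$p_j\ge y_k-\eta,\qquad v_j-p_j\ge v_{j'}-p_{j'}-2\eta\quad\text{for all }j'.$$

We claim that if $z\ge0$ and $\Pi_k$ has a point in $(z,y_k-\eta]$, then $Y>z$. If $g(p_j)>p_j$, this follows from $Y\ge g(1)>p_j>z$. Otherwise $\tilde p_j=p_j-g(p_j)$. Any option $j'$ with $p_{j'}\le z$ satisfies $g(p_j)\ge g(p_{j'})+3\eta$, so

$$v_j-\tilde p_j>v_{j'}-p_{j'}+g(p_{j'})\ge v_{j'}-\tilde p_{j'}.$$

The option chosen at $\tilde p$ therefore has original price above $z$. Its discount is at most $g(1)$, which proves the claim.

Thus $\Pr_\Pi[Y>z]\ge1-e^{-\lambda_k(y_k-2^{-k}-z)}$ for $0\le z<y_k-2^{-k}$. Integrating over the disjoint intervals $(y_{k+1},y_k-2^{-k})$, some of which may be empty, gives

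$$\mathbb E_\Pi Y\ge\sum_k\phi_{\lambda_k}\left((y_k-y_{k+1}-2^{-k})_+\right)\ge\sum_k\left(\phi_{\lambda_k}(y_k-y_{k+1})-\lambda_k2^{-k}\right).$$

The second inequality uses $\phi_\lambda'\le\lambda$ on $[0,1]$. Now take expectations over $\omega$. Every realization of $\tilde p$ satisfies $\mathbb E\,r(\tilde p,\omega)\le\gamma_i$, and $\mathbb E_\Pi g(1)=3\sum_k\lambda_k2^{-k}$. The lemma follows. ∎

Call $\mathcal P\subseteq[0,1]^K$ *sufficient* if for every $p$ there is $\bar p\in\mathcal P$ with $r(p,\omega)\le r^+(\bar p,\omega)$ for all $\omega$. The *length* of a box is the sum of its $K$ side lengths.

**Theorem 3.6.** *Consider a pay-as-bid mechanism with $K$ options, and let $B\ge1$. Suppose a sufficient set is covered by at most $e^B$ boxes, each of length at most $B$. For every type distribution, with probability at least $1-\delta$,*

$$|\hat\gamma_i(\mathcal G_{1/N})-\gamma_i|=O\left(\sqrt{\frac{B\log(2+\min\{K,N\}/B)+\log(2/\delta)}{N}}\right).$$

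The hypothesis always holds with $B=K$, using the single box $[0,1]^K$.

*Proof sketch.* We bisect each box repeatedly and telescope $y_Q$ along the nested cells containing a price vector. Each increment $D$ is nonnegative. Its sample average falls below its mean by at most $\mathbb E\phi_\lambda(D)$ plus an entropy term, and Lemma 3.5 pays for the terms $\mathbb E\phi_\lambda(D)$ at all scales together. A side contributes entropy only at scales finer than its length. The full proof is in Appendix B. ∎

### 3.2 Optimal rates for specific auctions

#### 3.2.1 First-price combinatorial auction

There are $\ell$ items, and a type assigns a value in $[0,1]$ to each of the $K=2^\ell-1$ nonempty bundles. We normalize the value of the empty bundle to zero, since otherwise $\gamma_i=1$ trivially. The auction assigns disjoint bundles so as to maximize the total bid, and winners pay their bids.

Let $V(S)$ be the largest total bid that the opponents can attain using only items in $S$. The auction is pay-as-bid with

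$$c_S(\omega)=V([\ell])-V([\ell]\setminus S).$$

Call a function $f$ on nonempty bundles *decreasing* if $f(S')\ge f(S)$ whenever $S'\subseteq S$. The values $v_S=1-c_S(\omega)$ are always decreasing.

**Lemma 3.7.** *The decreasing price vectors form a sufficient set.*

*Proof.* Given $p$, let $\bar p_S=\min_{\emptyset\ne S'\subseteq S}p_{S'}$. Because $v$ is decreasing, $v_S-\bar p_S\le\max_{S'}(v_{S'}-p_{S'})$ for every nonempty $S$. If a nonempty bundle $S$ is chosen at $p$, it attains this maximum. Then $\bar p_S=p_S$, and $S$ is also a maximizer at $\bar p$. If the empty bundle is chosen, $r(p,\omega)=0$. ∎

**Lemma 3.8.** *The decreasing price vectors can be covered by at most $e^{23W}$ boxes, each of length at most $11W$.*

*Proof sketch.* For any threshold, $O(2^\ell/\ell)$ adaptive yes/no questions determine which side of it all but $O(W)$ prices lie on. We do this for about $\sqrt\ell$ equally spaced thresholds. The full proof is in Appendix C. ∎

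**Theorem 3.9.** *In the first-price combinatorial auction, for every $n$, every type distribution, and every tie-breaking rule, with probability at least $1-\delta$,*

$$|\hat\gamma_i(\mathcal G_{1/N})-\gamma_i|=O\left(\mathcal E(\ell,N)+\sqrt{\log(2/\delta)/N}\right).$$

*Proof.* Apply Theorem 3.6 with $B=23W$, using Lemmas 3.7 and 3.8. The standard estimate $W\ge2^\ell/(2\sqrt\ell)$ gives $K/B\le\ell$. The error is also trivially at most $1$. ∎

**Theorem 3.10.** *For all $n\ge2$, $\ell\ge1$, and $N\ge1$, every estimator of $\gamma_1$ has error $\Omega(\mathcal E(\ell,N))$ with probability at least $1/3$ on some product distribution. The same holds for estimators of $\gamma$.*

*Proof sketch.* We give each bundle near the middle of the subset lattice two natural prices. Under a null distribution, the two are equally profitable. Under a planted distribution, a hidden choice between them earns more, but that choice affects the data only through products of three signs. We balance the probability of each layer against its price gap, so that $\Theta(\log(2+\min\{\ell,N/W\}))$ scales contribute equally. The full proof is in Appendix C. ∎

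The same construction shows that the rate $\sqrt{m/N}$ in Theorem 3.3 is optimal when $s=1$ and $L=2$ (Appendix C). Solving $\mathcal E(\ell,N)=\Theta(\epsilon)$ for $N$ gives the sample complexity.

**Corollary 3.11.** *There is an absolute constant $\epsilon_0>0$ such that, for all $\epsilon\le\epsilon_0$, $\ell\ge1$, and $n\ge2$, the number of samples needed to estimate $\gamma_1$ within $\epsilon$ with probability $3/4$ is*

$$\Theta\left(W\epsilon^{-2}\log(2+\min\{\ell,1/\epsilon\})\right).$$

*The same holds for $\gamma$ whenever $\log n=O(W)$.*

**Remark 3.12.** Uniform convergence is slower than this. Let $\ell\ge2$, and draw a nonempty proper bundle $U$ uniformly. Set $v_S=\frac12-\frac{|U|}{8\ell}$ for nonempty $S\subseteq U$, and $v_S=0$ otherwise. Appendix C shows that one opponent can generate these values.

At prices $p_S=\frac12-\frac{|S|\pm1/3}{8\ell}$, the buyer takes $U$ if its sign is $+$ and takes nothing otherwise. The signs are arbitrary, so $\Delta_1$ is at least a quarter of the total variation distance between the empirical and true laws of $U$. For $N\ge2^\ell$, that distance has expectation $\Omega(\sqrt{2^\ell/N})$.

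#### 3.2.2 Single-item, sponsored search, and multi-unit auctions

We use the following standard formats, as in [BSV19]. Unless stated otherwise, ties follow a fixed priority order.

- **First-price single-item auction.** The highest bidder wins and pays his bid.
- **Second-price auction with spiteful bidders.** Let $d_1\ge d_2$ be the two highest competing bids, with $d_2=0$ if $n=2$. For a parameter $\alpha\in[0,1]$, the utility is $\alpha\mathbf 1_{\{b>d_1\}}(\theta-d_1)-(1-\alpha)(d_1-\max\{b,d_2\})_+$.
- **Generalized second-price auction.** Slots are assigned in order of weighted bids, and the price per click is the lowest bid that keeps the slot. The weights are fixed, and we assume that an agent's click rate does not increase down the slots.
- **Discriminatory and uniform-price auctions.** Each agent submits $m$ nonincreasing marginal bids, and the $m$ highest bids overall win. Each unit costs its winning bid in the first format and the highest losing bid in the second. We divide utilities by $m$.

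**Theorem 3.13.** *In each of these five auctions, for every type distribution, with probability at least $1-\delta$,*

$$|\hat\gamma_i(\mathcal C_{1/\sqrt N})-\gamma_i|=O\left(\sqrt{\log(2/\delta)/N}\right).$$

*For each format, there are auction parameters for which every estimator of $\gamma_1$ has error $\Omega(1/\sqrt N)$ with probability at least $1/3$ on some product distribution.*

*Proof sketch.* The single-item auctions fall under Theorem 3.3. In the other three, utility is a mixture of indicators from classes of VC dimension at most two. The lower bounds reduce to estimating the bias of a coin. The full proof is in Appendix C. ∎

## 4 Conclusion

For monotone mechanisms whose utilities are Lipschitz given the outcome, the ex-interim approximation factor can be estimated without dispersion. We determined the optimal error for six standard auctions. In the first-price combinatorial auction, a uniform grid is optimal, and its error is governed by the width of the subset lattice.

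Several questions remain. Our covers have size exponential in the dimension of the type space, and we make no claim about efficient computation. Our lower bounds use discrete distributions, so they leave open whether a small known bound on the densities permits a faster rate. Finally, the framework of [BSV19] also covers non-monotone mechanisms and infinite mechanism classes, and that of [PS24] covers interdependent types. We do not know the optimal rates in those settings.

## A Helpful lemmas

**Lemma A.1** [McD89]. *If changing one sample changes $F(\mathcal S)$ by at most $a/N$, then $|F-\mathbb E_{\mathcal S}F|\le a\sqrt{\ln(2/\delta)/(2N)}$ with probability at least $1-\delta$.*

**Lemma A.2** [Dud78, VW96]. *Let $\mathcal F$ be a class of functions into $[-1,1]$, and let $A\ge2$ and $d\ge1$. Suppose that on every sample and for every $\epsilon\in(0,1]$, the class has an $\epsilon$-cover of size at most $(A/\epsilon)^d$ in the empirical $L_2$ norm. Then*

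$$\mathbb E_{\mathcal S}\sup_{f\in\mathcal F}|\hat{\mathbb E}f-\mathbb Ef|=O\left(\sqrt{d\log A/N}\right).$$

*For indicators of a class of VC dimension $d$, the bound is $O(\sqrt{d/N})$.*

**Lemma A.3** [Tsy09]. *Total variation distance is at most $\frac12\sqrt{\chi^2}$. In particular, for a small absolute constant $c>0$, the laws of $N$ coin flips with biases $\frac12$ and $\frac12+c/\sqrt N$ are within total variation distance $1/3$.*

## B Proofs about finite covers (Section 3.1)

### Proof of Theorem 3.3

The bound on $|\mathcal C_w|$ follows from Lemma 3.2. By Lemmas 3.1 and A.1, it remains to show that $\mathbb E_{\mathcal S}\Delta_i=O(\sqrt{m\log(1+s+L)/N})$.

Fix the samples and $\eta\in(0,1]$. Define the distance between two reports as the fraction of samples on which their outcomes differ. Suppose $P\ge2$ reports are pairwise more than $\eta$ apart. Draw $r=\lceil2\ln P/\eta\rceil\le4\ln P/\eta$ of the samples independently and uniformly. The probability that some pair agrees on all of them is at most $\binom P2e^{-\eta r}<1$. Lemma 3.2 therefore gives

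$$P\le\binom{rs+m}{m}\le\left(e(1+rs/m)\right)^m.$$

With $z=(\ln P)/m$, this implies $e^{z-1}\le(1+z)\cdot4s/\eta\le8se^{z/2}/\eta$. Hence $P\le(22s/\eta)^{2m}$, and a maximal separated set is an $\eta$-net of at most this size.

Classify each pair $(\theta,b)$ by a net point within distance $\eta$ of $b$ and by the cubes of side at most $\eta/(1+L)$ that contain $\theta$ and $b$. There are at most $(44s(1+L)/\eta^2)^{2m}$ classes.

Two pairs in one class have different outcomes on at most a $2\eta$ fraction of the samples. On the other samples, their utilities differ by at most $\eta$. Their empirical $L_2$ distance is thus at most $\sqrt{8\eta+\eta^2}\le3\sqrt\eta$. Taking $\eta=\epsilon^2/9$, Lemma A.2 applies with $d=8m$ and $A=8(1+s+L)$. ∎

### Proof of Theorem 3.6

Let $h=\lceil\log_2(2+\min\{K,N\}/B)\rceil$. We prove that

$$\mathbb E_{\mathcal S}\hat\gamma_i\le\gamma_i+58\sqrt{Bh/N}.\tag{1}$$

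This suffices. The sample average at each fixed $p$ is unbiased, so $\mathbb E_{\mathcal S}\hat\gamma_i\ge\gamma_i$. Lemma A.1 bounds the fluctuations of $\hat\gamma_i$, and Lemma 3.4 bounds the loss from the grid by $3/\sqrt N$.

**Cells and rates.** Let $T$ be the least integer with $T\ge h$ and $2^{-T}\le B/N$. If $T>h$, then $K<N$, and so $K2^{-h}\le B$. Put $a=\sqrt{B/(hN)}$ and

$$\lambda_k=a\,2^{k-(k-h)_+/2}\quad(0\le k<T),\qquad\lambda_T=2^{T/2}.$$

Summing geometric series gives

$$\sum_{k<T}\lambda_k2^{-k}\le5ah,\qquad\sum_{k<T}\frac1{\lambda_k}\le\frac4a.\tag{2}$$

Let $X$ be one of the covering boxes, with side lengths $w_j$. Let $k_j$ be the largest integer with $w_j\le2^{-k_j}$, or $\infty$ if $w_j=0$. Then $2^{-k_j}\le2w_j$.

Form the family of cells $\mathcal Q_k(X)$ by cutting side $j$ into $2^{(k-k_j)_+}$ equal parts. These cells have sides at most $2^{-k}$, and $\mathcal Q_0(X)=\{X\}$. Each cell of $\mathcal Q_{k+1}(X)$ has a parent in $\mathcal Q_k(X)$.

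We claim that

$$\sum_{k<T}\frac{\ln|\mathcal Q_{k+1}(X)|}{\lambda_k}\le\frac1a\sum_j\sum_{k<T}2^{-k+(k-h)_+/2}(k+1-k_j)_+\le\frac{28B}a.\tag{3}$$

For a fixed $j$, the terms with $k<h$ sum to at most $4\cdot2^{-k_j}\le8w_j$. Terms with $k\ge h$ occur only if $T>h$. For those, $(k+1-k_j)_+\le(k-h+1)+2^{h-k_j}$, so they sum to at most

$$2^{-h}\sum_{t\ge0}2^{-t/2}\left(t+1+2^{h-k_j}\right)\le12\cdot2^{-h}+8w_j.$$

Summing over $j$ proves (3).

**One increment.** For $k<T$ and a cell $Q\in\mathcal Q_{k+1}(X)$ with parent $Q^-$, let $D=y_{Q^-}-y_Q\ge0$. Define

$$Z_k(Q)=\mathbb ED-\hat{\mathbb E}D-\mathbb E\phi_{\lambda_k}(D).$$

With $z=\mathbb Ee^{-\lambda_kD}$, we have $Z_k(Q)=(1-z)/\lambda_k-\hat{\mathbb E}D$. Independence of the samples gives

$$\mathbb E_{\mathcal S}\,e^{\lambda_kNZ_k(Q)}=\left(ze^{1-z}\right)^N\le1.$$

Set

$$Y_k=\ln\sum_X\frac1{|\mathcal Q_{k+1}(X)|}\sum_{Q\in\mathcal Q_{k+1}(X)}e^{\lambda_kNZ_k(Q)}.$$

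Jensen's inequality gives $\mathbb E_{\mathcal S}Y_k\le B$. For every $X$ and every $Q\in\mathcal Q_{k+1}(X)$,

$$Z_k(Q)\le\frac{Y_k+\ln|\mathcal Q_{k+1}(X)|}{\lambda_kN}.\tag{4}$$

**Telescoping.** Let $p$ belong to the sufficient set. Choose a covering box $X$ and nested cells $X=Q_0\supseteq\dots\supseteq Q_T$ containing $p$. Use the notation of Lemma 3.5. Since $y_T\le\phi_{\lambda_T}(y_T)+1/\lambda_T$,

$$\begin{aligned}\hat{\mathbb E}\,r^+(p,\omega)\le\hat{\mathbb E}y_T&=(\hat{\mathbb E}-\mathbb E)y_0+\sum_{k<T}(\mathbb E-\hat{\mathbb E})(y_k-y_{k+1})+\mathbb Ey_T\\&\le(\hat{\mathbb E}-\mathbb E)y_X+\sum_{k<T}Z_k(Q_{k+1})+\sum_{k=0}^T\mathbb E\phi_{\lambda_k}(y_k-y_{k+1})+\frac1{\lambda_T}.\end{aligned}$$

Apply Lemma 3.5 together with (2), (3), and (4). The resulting bound does not depend on $p$, so

$$\hat\gamma_i\le\gamma_i+\max_X(\hat{\mathbb E}-\mathbb E)y_X+\sum_{k<T}\frac{Y_k}{\lambda_kN}+\frac{28B}{aN}+20ah+5\cdot2^{-T/2}.$$

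By Hoeffding's lemma, the maximum over at most $e^B$ boxes has expectation at most $\sqrt{B/(2N)}$. By (2), the sum involving $Y_k$ has expectation at most $4B/(aN)$. Substituting the values of $a$ and $T$ gives (1). ∎

## C Proofs about specific auctions (Section 3.2)

### Proof of Lemma 3.8

Let $p$ be decreasing, and fix a threshold $\tau$. Start with the family $\mathcal U=\{S:\ell/4\le|S|\le3\ell/4\}$.

While some $S\in\mathcal U$ has at least $\ell/8$ proper subsets and at least $\ell/8$ proper supersets in $\mathcal U$, take the first such $S$ in a fixed order and ask whether $p_S\ge\tau$. If so, its subsets have prices at least $\tau$, and we remove them from $\mathcal U$. If not, its supersets have prices below $\tau$, and we remove those instead. Each question removes at least $\ell/8$ bundles, so there are at most $2^{8\cdot2^\ell/\ell}$ possible answer sequences.

At termination, let $\mathcal U_1$ consist of the members of $\mathcal U$ with fewer than $\ell/8$ proper supersets in $\mathcal U$. Draw a uniformly random maximal chain of subsets of $[\ell]$. It contains a given $S\in\mathcal U_1$ with probability at least $1/W$. Conditioned on this, it contains a given proper superset $S'\in\mathcal U$ with probability

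$$\binom{\ell-|S|}{|S'|-|S|}^{-1}\le\frac1{\ell-|S|}\le\frac4\ell.$$

So $S$ is the largest member of $\mathcal U$ on the chain with probability at least $1/(2W)$. These events are disjoint, which gives $|\mathcal U_1|\le2W$.

Every other member of $\mathcal U$ has fewer than $\ell/8$ proper subsets in $\mathcal U$. The symmetric argument bounds their number by $2W$. By Hoeffding's inequality, at most $2e^{-\ell/8}2^\ell\le5W$ bundles lie outside the initial family. In total, the answers leave the comparison of $p_S$ with $\tau$ unresolved for at most $9W$ bundles.

Run this procedure for $\tau=1/R,\dots,(R-1)/R$, where $R=\lceil\sqrt\ell\rceil$. The number of joint answer sequences is at most $2^{8R2^\ell/\ell}\le2^{32W}\le e^{23W}$. If a bundle $S$ is unresolved at $t_S$ thresholds, the answers confine $p_S$ to an interval of length at most $(1+t_S)/R$. The product of these intervals is a box of length at most $2^\ell/R+9W\le11W$. ∎

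### Proof of Theorem 3.10

**Realizing a pricing instance.** Let $v$ be a random decreasing vector with entries in $[0,1]$ and $v_{[\ell]}=0$. Give agent 2 value $1$ for $[\ell]$ and value $v_{[\ell]\setminus S}$ for each proper bundle $S$. Give agent 1 value $1$ for $[\ell]$ and zero for all other bundles. Give all remaining agents the zero type.

Every agent other than agent 2 then faces $c_S=1-v_S$. Agent 2 faces $c_S=1$ for all nonempty $S$, so $\gamma_2=0$. Hence $\gamma=\gamma_1$ is the optimal pricing revenue for $v$. Each sampled profile is a function of one draw of $v$.

**Lemma C.1.** *Let $\mathcal A_1,\dots,\mathcal A_J$ be groups of $M$ nonempty subsets of $[\ell-1]$. Suppose the members of $\mathcal A_t$ have a common size that strictly decreases with $t$. Suppose $\eta_t,q_t>0$ satisfy*

1. *$\sum_t\eta_t\le1/4$;*
2. *$\sum_{t:\eta_t\le d}q_t\le d/2$ for all $d\ge0$;*
3. *$M\le128Nq_t$ for all $t$;*
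4. *$M\ge10^4J$.*

*Then every estimator of $\gamma_1$ or $\gamma$ has error $\Omega\left(\sqrt{M/N}\sum_t\sqrt{q_t}\right)$ with probability at least $1/3$ on some product distribution.*

*Proof.* Put

$$z_t=\frac14+\sum_{t'<t}\eta_{t'},\qquad\beta_t=\sqrt{\frac M{2048Nq_t}},\qquad q_0=1-\sum_{t\ge1}q_t.$$

The conditions give $z_t\in[1/4,1/2]$, $\beta_t\le1/4$, and $q_0\ge1/2$. Call the bundle $\{\ell\}$ the *hub*.

**The distributions.** With probability $q_0$, the buyer values the hub at $1$ and everything else at $0$. With probability $q_t$, he draws $S_1,S_2,S_3$ independently and uniformly from $\mathcal A_t$. He is *interested* in every nonempty subset of one of these three bundles, and he is one of two kinds:

- A *low* buyer values each bundle of interest at $z_t$ and the hub at $0$.
- A *high* buyer values each bundle of interest at $z_t+\eta_t$ and the hub at $1$.

All other values are zero. Each such vector is decreasing and vanishes at $[\ell]$, so it can be realized as above.

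Under the null distribution $P_0$, a buyer from group $t$ is high with probability $z_t$. For a sign vector $\sigma$ indexed by $\bigcup_t\mathcal A_t$, the planted distribution $P_\sigma$ changes this probability to $z_t+\beta_t\sigma_{S_1}\sigma_{S_2}\sigma_{S_3}$. We let the estimator see the group, the triple, and the kind, which can only help it.

**The null value.** Fix any prices, and let the hub cost $1-d$. A buyer who values only the hub pays at most $1-d$. Consider a group with $\eta_t>d$, fix the triple, and let $p_{\min}$ be the lowest price of a bundle of interest.

- If $p_{\min}\le z_t$, a high buyer gets utility at least $\eta_t>d$ from that bundle and does not take the hub. Both kinds pay at most $z_t$.
- If $p_{\min}>z_t$, a low buyer pays nothing and a high buyer pays at most $1$. The expected payment is again at most $z_t$.

Buyers in the remaining groups pay at most $1$. By condition 2,

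$$\gamma_1(P_0)\le q_0(1-d)+\sum_tq_tz_t+\frac d2\le q_0+\sum_tq_tz_t.\tag{5}$$

**The planted value.** Price $S\in\mathcal A_t$ at $z_t$ if $\sigma_S=-1$ and at $z_t+\eta_t$ if $\sigma_S=1$. Price every other bundle, including the hub, at $1$. A proper nonempty subset of a member of $\mathcal A_t$ then costs at least $z_t+\eta_t$. By Lemma 3.4, we may break ties toward higher prices.

If the triple contains a negative sign, both kinds pay $z_t$. If all three signs are positive, the buyer is high with probability $z_t+\beta_t$, in which case he buys the hub. Let $\pi_t$ be the fraction of positive signs in $\mathcal A_t$. Then

$$\gamma_1(P_\sigma)\ge q_0+\sum_tq_t\left(z_t+\beta_t\pi_t^3\right).$$

Draw $\sigma$ uniformly. By Chebyshev's inequality, every $\pi_t$ is at least $1/4$, except with probability $4J/M<0.001$. When this holds, $\gamma_1(P_\sigma)$ exceeds the right side of (5) by at least

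$$\Gamma=\frac1{64}\sum_tq_t\beta_t=\frac1{64}\sqrt{\frac M{2048N}}\sum_t\sqrt{q_t}.$$

**Indistinguishability.** For independent uniform $\sigma$ and $\sigma'$, let $\rho_t=\frac1M\sum_{S\in\mathcal A_t}\sigma_S\sigma'_S$. Summing over the possible observations $o$ gives

$$\sum_o\frac{P_\sigma(o)P_{\sigma'}(o)}{P_0(o)}=1+\sum_ta_t\rho_t^3,\qquad a_t=\frac{q_t\beta_t^2}{z_t(1-z_t)}\le\frac M{8N}.$$

Let $\bar P=\mathbb E_\sigma P_\sigma^N$. The variables $\rho_t$ are independent and symmetric, so

$$1+\chi^2(\bar P\,\|\,P_0^N)=\mathbb E_{\sigma,\sigma'}\Big(1+\sum_ta_t\rho_t^3\Big)^N\le\prod_t\mathbb E_{\sigma,\sigma'}\cosh\left(M|\rho_t|^3/8\right).$$

Write $Y=\sqrt M\rho_t$. We use $\cosh y\le1+y^2e^y/2$ for $y\ge0$, together with $|\rho_t|\le1$ and $Y^6\le3072e^{Y^2/8}$, to get

$$\cosh\left(M|\rho_t|^3/8\right)\le1+\frac{Y^6e^{Y^2/8}}{128M}\le1+\frac{24}Me^{Y^2/4}.$$

For an independent standard Gaussian $G$, the sub-Gaussian bound for sums of signs gives

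$$\mathbb Ee^{Y^2/4}=\mathbb Ee^{GY/\sqrt2}\le\mathbb Ee^{G^2/4}=\sqrt2.$$

Hence $1+\chi^2\le e^{34J/M}<1.004$. By Lemma A.3, the total variation distance between $\bar P$ and $P_0^N$ is less than $0.05$.

Suppose an estimator had error below $\Gamma/2$ with probability above $2/3$ on each of these distributions. Consider the event that its output is below $q_0+\sum_tq_tz_t+\Gamma/2$. This event would have probability above $2/3$ under $P_0^N$ and below $1/3+0.001$ under $\bar P$, a contradiction. ∎

**Choosing the parameters.** Suppose first that $\ell$ exceeds a large absolute constant and $N\ge W$. Put

$$h=\max\left\{1,\left\lfloor\tfrac18\log_2\min\{\ell,N/W\}\right\rfloor\right\},\qquad J=2^{h+1}-2\le2\ell^{1/8},\qquad M=\lfloor W/4\rfloor.$$

The largest layer of subsets of $[\ell-1]$ has at least $W/2$ members. Layers within $2\ell^{1/8}$ of it have a $1-o(1)$ fraction of its size. We can therefore take the $J$ groups from distinct layers, and condition 4 holds.

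For each $k=1,\dots,h$, assign to $2^k$ of the groups the parameters

$$\eta_t=\frac{2^{-k}}{4h},\qquad q_t=\frac{4^{-k}}{16h}.$$

Then $\sum_t\eta_t=1/4$, which is condition 1. The groups at scale $k$ have total probability equal to a quarter of their common $\eta_t$. Condition 2 follows by summing a geometric series. Since $h4^h\le8^h\le8N/W$, we have $128Nq_t\ge W\ge M$, which is condition 3.

Finally, $\sum_t\sqrt{q_t}=\sqrt h/4$. Lemma C.1 gives error $\Omega(\sqrt{Wh/N})=\Omega(\mathcal E(\ell,N))$.

If $N<W$, the constant lower bound for $W$ samples applies, since an estimator can discard samples.

If $\ell$ is bounded by a constant, then $\mathcal E(\ell,N)=O(1/\sqrt N)$. Keep the types of the agents other than agent 2 as above. Let agent 2 have the zero type with probability $q$ and agent 1's type otherwise. Then $\gamma=\gamma_1=q$, and Lemma A.3 completes the proof. ∎

**Optimality of Theorem 3.3.** Let $m>10^4$ and $N\ge m$, and take $\ell$ large enough. Apply Lemma C.1 with $J=1$, $M=m-1$, $\eta_1=1/4$, and $q_1=1/16$. Its proof for $\gamma_1$ is unchanged if agent 1 can bid on and receive only the hub and the members of $\mathcal A_1$. With fixed tie-breaking, that mechanism is $1$-monotone and $2$-Lipschitz given the outcome, and its type space has dimension $m$. Every estimator has error $\Omega(\sqrt{m/N})$ on some distribution.

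### Proof of Theorem 3.13

**Upper bounds.** Take the outcome to be the win indicator, the slot, or the number of units, as appropriate. All five auctions are $2$-Lipschitz given the outcome. The two single-item auctions are $1$-monotone with $m=1$, so Theorem 3.3 applies to them. For the other three, Lemmas 3.1 and A.1 reduce the claim to $\mathbb E_{\mathcal S}\Delta_i=O(1/\sqrt N)$.

Call a family of sets a *chain* if inclusion orders it totally. Intersections of a set from one chain with a set from another form a class of VC dimension at most two. Indeed, among any three points, some two include a last point to enter each chain, and an intersection containing those two contains the third.

We write each utility in the form

$$u(\theta,b,\omega)=\int a_\tau(\theta,b)\,\mathbf 1_{\{\omega\in A_\tau(b)\}}\,d\nu(\tau),$$

where $|a_\tau|\le1$, the measure $\nu$ has mass at most $2$, and each class $\{A_\tau(b)\}_b$ has VC dimension at most two. Applying Lemma A.2 for each $\tau$ and integrating then gives the required bound.

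In the generalized second-price auction, the click rate $\xi(b,\omega)$ and the expected payment $\pi(b,\omega)$ lie in $[0,1]$ and are nondecreasing in $b$. We have

$$u=\int_0^1\theta\,\mathbf 1_{\{\xi>t\}}\,dt-\int_0^1\mathbf 1_{\{\pi>t\}}\,dt.$$

For fixed $t$, each of the two families of events is a chain.

In the multi-unit auctions, let $E_\mu(b)$ be the event that the agent wins at least $\mu$ units. It occurs exactly when $b_\mu$ outranks the $(m-\mu+1)$-th highest competing bid. For fixed $\mu$, these events form a chain. The discriminatory utility is

$$u=\frac1m\sum_\mu(\theta_\mu-b_\mu)\mathbf 1_{E_\mu(b)}.$$

For the uniform-price auction, let $F_t(b)$ be the event that the price exceeds $t$. It occurs exactly when at least $m+1-|\{\mu:b_\mu>t\}|$ competing bids exceed $t$. For fixed $t$, these events also form a chain, and

$$u=\frac1m\sum_\mu\left(\theta_\mu\mathbf 1_{E_\mu(b)}-\int_0^1\mathbf 1_{E_\mu(b)\cap F_t(b)}\,dt\right).$$

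**Lower bounds.** Let agent 2 have type $t_1$ with probability $q$ and type $t_0$ otherwise. Give all other opponents the zero type. The resulting factor $\gamma_1(q)$ is a supremum of affine functions of $q$, so it is convex.

In each instance below, truthful reporting is optimal against $t_0$, so $\gamma_1(0)=0$. The listed deviation loses nothing against $t_0$ and gains at least $1/4$ against $t_1$, so $\gamma_1(1/2)\ge1/8$.

| Auction | $t_0$ | $t_1$ | True type | Report |
|---|---|---|---|---|
| First-price or discriminatory | all ones | zero | all ones | $1/2$ per unit |
| Uniform-price, $m\ge2$ | all ones | $3/4$ on $\lfloor m/2\rfloor$ units, then $0$ | all ones | $1$ on $\lceil m/2\rceil$ units, then $0$ |
| Generalized second-price, equal weights, click rates $1,\frac12,0,\dots$ | $0$ | $3/4$ | $1$ | $1/2$ |
| Spiteful, $\alpha=1/2$ | $0$ | $1$ | $0$ | $1/2$ |

Convexity gives $\gamma_1(1/2+\epsilon)-\gamma_1(1/2)\ge2\epsilon\,\gamma_1(1/2)\ge\epsilon/4$ for $0\le\epsilon\le1/2$. Taking $\epsilon=c/\sqrt N$ and applying Lemma A.3 completes the proof. ∎
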